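\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[text={16.5cm,21cm}]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UH}{\mathbb H}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
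\newcommand{\Step}[1]{\smallskip\noindent\textsc{#1}}

\begin{document}
\title[A Fatou--Julia--Ritt theorem in the unit disc]
{A Fatou--Julia--Ritt theorem for commuting holomorphic self-maps of the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ and $\psi$ be commuting holomorphic self-maps of the unit disc, other than
automorphisms, whose Denjoy--Wolff point $\tau$ is not superattracting. We assume neither
univalence nor embeddability in a semigroup. We prove that all repelling boundary periodic
points of $\psi$ behave alike under $\varphi$: they are all periodic, or they all land on
$\tau$, or they all have infinite orbits converging to $\tau$. This answers two questions of
Contreras, D\'{\i}az-Madrigal and Gumenyuk. If the maps have one repelling periodic point in
common, then they have the same repelling periodic points, and either they share an iterate or
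suitable iterates embed in one flow on a petal attached to each of these points. At irregular
boundary fixed points this rigidity fails, even for univalent maps. For univalent non-elliptic
maps we find the exact order of growth of the hyperbolic displacement at which it breaks down.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

How much of its dynamics does a holomorphic map share with the maps that commute with it? For
rational maps of degree at least two the answer goes back to Fatou, Julia and Ritt~\cite{Ritt}.
Commuting maps have the same Julia set, and they have a common iterate unless both are quotients
of affine maps of the plane.

For self-maps of the unit disc $\D$, Shields~\cite{Shields} and Behan~\cite{Behan} showed that
the Denjoy--Wolff point is shared, hyperbolic automorphisms being the only exception. The other
fixed points, which lie on $\partial\D$, are harder to control. Cowen~\cite{Cowen84} began to
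compare the fixed point sets of commuting maps. Bracci~\cite{Bracci} proved that if $\varphi$
commutes with $\psi$, then $\varphi$ acts on the boundary regular fixed points of $\psi$ without
increasing their multipliers, and he established a conjecture of Cowen on this subject for
univalent maps.

Contreras, D\'{\i}az-Madrigal and Gumenyuk~\cite{CDG} described this action when $\varphi$ is
univalent and $\psi=\psi_1$ belongs to a non-elliptic continuous one-parameter semigroup
$(\psi_t)$. In that setting a second common boundary fixed point, regular or not, forces
$\varphi$ to belong to the semigroup \cite[Theorem~1.4]{CDG}. If $\varphi$ is not in the
semigroup, the orbits of the repelling fixed points either all land on the Denjoy--Wolff point or
all converge to it \cite[Theorem~1.9]{CDG}. The proofs rely on the petals of $(\psi_t)$, which a
general self-map does not have. This leaves the following problem, whose parts (a) and (b) are
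raised in \cite[Remark~1.10]{CDG}.

\begin{problem}\label{problem}
Let $\varphi,\psi\in\Hol(\D)$ commute, with common Denjoy--Wolff point $\tau$.
\begin{enumerate}[label=(\alph*)]
\item Can the $\varphi$-orbit of a repelling fixed point of $\psi$, not fixed by $\varphi$,
arrive at a common fixed point different from $\tau$?
\item Are the orbits of different repelling fixed points always of the same kind?
\item What relation between $\varphi$ and $\psi$ is forced by a second common fixed point?
\end{enumerate}
\end{problem}

We write $\psi^n$ for the $n$-th iterate and $\Fix(\psi)$ for the set of \emph{repelling}
boundary fixed points of $\psi$. The elements of $\Per(\psi):=\bigcup_{k\ge1}\Fix(\psi^k)$ are
the \emph{repelling periodic points}. Values at boundary points are always angular limits.

We call a pair of non-constant commuting maps $\varphi,\psi\in\Hol(\D)$ \emph{admissible} if
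neither of them is an elliptic or a hyperbolic automorphism (the identity counts as elliptic)
and if $\psi'(\tau)\ne0$. This condition is symmetric and passes to iterates. When $\psi$ is
non-elliptic, with Koenigs function $h$ satisfying $h\circ\psi=h+1$, we say that $\varphi$ is a
\emph{real fractional iterate} of $\psi$ if $h\circ\varphi=h+t$ for some $t\in\R$. The remaining
terminology is recalled in Section~\ref{S_prelim}.

\begin{theorem}\label{TH_orbits}
Let $\varphi,\psi$ be an admissible pair with $\Per(\psi)\ne\varnothing$. Then exactly one of the
following statements holds.
\begin{enumerate}[label={\rm(\Roman*)}]
\item Every point of $\Per(\psi)$ is periodic under $\varphi$, and $\Per(\varphi)=\Per(\psi)$.
\item For every $\sigma\in\Per(\psi)$ there is $n\in\N$ with $\varphi^n(\sigma)=\tau$.
\item For every $\sigma\in\Per(\psi)$ the points $\varphi^n(\sigma)$ are pairwise distinct
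elements of $\Per(\psi)$ and converge to $\tau$.
\end{enumerate}
Statement {\rm(I)} holds if and only if $\psi$ is elliptic or $\varphi$ is a real fractional
iterate of $\psi$; in particular, it holds whenever $\psi$ is not parabolic. If {\rm(I)} fails,
then {\rm(II)} holds if and only if $\psi$ has a backward orbit with bounded step converging
to~$\tau$.
\end{theorem}

For admissible pairs the answer to Problem~\ref{problem}\,(a) is therefore negative, and the
answer to~(b) is positive. The next theorem settles~(c) for regular fixed points and is a
counterpart of Ritt's theorem. Its hypothesis is automatically satisfied when $\psi$ is not
parabolic and $\Per(\psi)\neq\varnothing$.

\begin{theorem}\label{TH_Ritt}
Let $\varphi,\psi$ be an admissible pair having a common repelling periodic point. Then
$\Per(\varphi)=\Per(\psi)$ and exactly one of the following statements holds.
\begin{enumerate}[label={\rm(\roman*)}]
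\item $\varphi^q=\psi^p$ for some $p,q\in\N$.
\item All points of $\Per(\psi)$ have the same period $k$ under $\psi$ and the same period $q$
under $\varphi$, with $k=q=1$ in the non-elliptic case. There are an irrational number $s>0$,
pairwise disjoint simply connected domains $\Delta_\sigma\subset\D$, $\sigma\in\Per(\psi)$, and
continuous one-parameter groups $(\chi^\sigma_t)$ of automorphisms of $\Delta_\sigma$ such that
\[
\chi^\sigma_1=\psi^k|_{\Delta_\sigma},\qquad \chi^\sigma_s=\varphi^q|_{\Delta_\sigma},\qquad
\lim_{t\to-\infty}\chi^\sigma_t=\sigma .
\]
Moreover, $\log(\varphi^q)'(\sigma)=s\log(\psi^k)'(\sigma)$ for every $\sigma\in\Per(\psi)$.
\end{enumerate}
\end{theorem}

Thus, in the absence of a common iterate, commutativity itself creates the petals and the
fractional iterates that were assumed in~\cite{CDG}. The flows in~(ii) need not extend to the
whole disc; see Example~\ref{EX_cover}. We record two consequences. The first is immediate, and
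it compares the fixed point sets without any univalence assumption.

\begin{corollary}
If an admissible pair has a common repelling periodic point, then
$\Fix(\varphi^q)=\Fix(\psi^p)$ for some $p,q\in\N$. If it has a common repelling fixed point and
no common iterate, then $\Fix(\varphi)=\Fix(\psi)$.
\end{corollary}

\begin{corollary}\label{CR_centralizer}
Let $\psi\in\Hol(\D)$ be hyperbolic, or elliptic with $\psi'(\tau)\neq0$. Suppose that $\psi$ has
two repelling periodic points of different periods. Then there is $N\in\N$ such that every
non-constant $f\in\Hol(\D)$ commuting with $\psi$ satisfies $f^N=\psi^j$ for some $j\ge0$.
\end{corollary}

For commuting finite Blaschke products, the existence of common iterates was studied
in~\cite{CM}. In Corollary~\ref{CR_centralizer}, $f$ is arbitrary and $\psi$ need not be inner.

\begin{remark}
The condition $\psi'(\tau)\ne0$ cannot be dropped. For $\varphi(z)=z^2$ and $\psi(z)=z^3$, the
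point $-1\in\Fix(\psi)$ is sent by $\varphi$ to the common fixed point $1$. These maps have
different periodic points and no common iterate.
\end{remark}

It remains to consider Problem~\ref{problem}\,(c) at irregular fixed points. In view of
Theorem~\ref{TH_orbits} and \cite[Theorem~1.4]{CDG}, one might expect that $\varphi$ is again a
real fractional iterate of $\psi$, at least for univalent maps. This is false. Let $\rho$ denote
the hyperbolic distance. Along the radius ending at a regular fixed point of $\psi$, the
displacement $\rho(z,\psi(z))$ is bounded. For univalent maps, rigidity persists while the
displacements are $o\big(\sqrt{\rho(0,z)}\big)$, and it can fail at this order.

\begin{theorem}\label{TH_irregular}
The following statements hold.
\begin{enumerate}[label={\rm(\Alph*)}]
\item Let $\varphi,\psi\in\Hol(\D)$ be commuting, univalent and non-elliptic, and suppose that
$\varphi$ is not a real fractional iterate of $\psi$. Then for every neighbourhood $U$ of $\tau$
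there is $\varkappa>0$ such that
\[
\rho\big(z,\varphi(z)\big)\,\rho\big(z,\psi(z)\big)\ge\varkappa\,\rho(0,z)
\qquad\text{for all } z\in\D\setminus U .
\]
\item There exist commuting univalent parabolic maps $\varphi,\psi$ with a common boundary fixed
point $\sigma\ne\tau$ such that $\varphi$ is not a real fractional iterate of $\psi$ and
\[
\rho\big(z,\varphi(z)\big)+\rho\big(z,\psi(z)\big)=O\big(\sqrt{\rho(0,z)}\big)
\]
along a curve ending at $\sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether (A) holds without univalence, and we make no attempt to classify the
irregular fixed points beyond this threshold. The threshold is analogous to the critical
regularity in Kopell's lemma found by Deroin, Kleptsyn and Navas~\cite{DKN}, which also comes from
the growth of~$\Z^2$.
\end{remark}

Two ingredients of the proofs are known. At a common regular fixed point we lift to the pre-model
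and apply Heins' lemma, as is done for petals in \cite[Section~6]{CDG}. Comparing the linearizing
coordinates at two fixed points through a periodic function is a classical device; see
\cite{KM,Kopell}. The main difficulty is to show that an orbit is periodic at all. In the
parabolic case we pass to an invariant subdomain on which the map becomes hyperbolic, so that the
Cowen--Pommerenke inequality makes the orbit finite there. A lifting argument then excludes
strictly preperiodic orbits.

Section~\ref{S_prelim} collects the known results that we use. Section~\ref{S_examples} contains
examples, including the proof of Theorem~\ref{TH_irregular}\,(B). Auxiliary results are proved in
Section~\ref{S_aux}. Theorems~\ref{TH_Ritt}, \ref{TH_orbits} and~\ref{TH_irregular}\,(A) are
proved in Sections~\ref{S_Ritt}, \ref{S_orbits} and~\ref{S_irregular}, respectively.

\section{Notation and preliminaries}\label{S_prelim}

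A general reference for this section is~\cite{Abate}.

\subsection{Notation}
We denote by $\UH$ the upper half-plane. The hyperbolic metric of $\D$ is $2|dz|/(1-|z|^2)$. In a
simply connected domain, its density lies between $1/(2\delta)$ and $2/\delta$, where $\delta$ is
the Euclidean distance to the boundary. For an open interval $I\subset\R$ we put
$S_I:=\{w:\Im w\in I\}$. If $I$ is bounded, the hyperbolic distance in $S_I$ between $w$ and $w+1$
is at least $\pi/|I|$, with equality on the middle line.

\subsection{Boundary fixed points and backward orbits}
Let $\psi\in\Hol(\D)$ be non-constant and not an elliptic automorphism, and let $\tau$ be its
Denjoy--Wolff point. The map is \emph{elliptic} if $\tau\in\D$. Otherwise it is \emph{hyperbolic}
or \emph{parabolic} according as $\psi'(\tau)<1$ or $\psi'(\tau)=1$.

At a boundary fixed point $\sigma$, the angular derivative $\psi'(\sigma)\in(0,+\infty]$ exists,
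and $\sigma$ is \emph{regular} if it is finite. The regular boundary fixed points other than
$\tau$ are the \emph{repelling} ones; they satisfy $\psi'(\sigma)>1$. By the
Julia--Wolff--Carath\'eodory theorem,
\begin{equation}\label{EQ_Julia}
\log\psi'(\sigma)\le\liminf_{z\to\sigma}\rho\big(z,\psi(z)\big),
\end{equation}
and $\rho(r\tau,\psi(r\tau))\to0$ as $r\to1^-$ if $\psi$ is parabolic. A \emph{backward orbit} is
a sequence $(z_n)$ with $\psi(z_{n+1})=z_n$. It has \emph{bounded step} if
$\sup_n\rho(z_n,z_{n+1})<\infty$.

\begin{theorem}\label{TH_known}
For $\psi$ as above, the following statements hold.
\begin{enumerate}[label={\rm(\arabic*)}]
\item {\rm(Cowen and Pommerenke \cite[Theorem~4.1]{CP})} For every $A>1$, the set
$\{\sigma\in\Fix(\psi):\psi'(\sigma)\le A\}$ is finite if $\psi$ is elliptic or hyperbolic. If
$\psi$ is parabolic, this set can accumulate only at $\tau$.
\item {\rm(Poggi-Corradini \cite{PC03}; see also \cite{Bracci})} A non-constant backward orbit
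with bounded step converges to a boundary regular fixed point. The limit can be $\tau$ only if
$\psi$ is parabolic. If the limit is repelling, the convergence is non-tangential.
\item {\rm(Poggi-Corradini \cite{PC00})} Let $\sigma\in\Fix(\psi)$ and $\ell:=\log\psi'(\sigma)$.
Let
\[
L(z):=\frac1\ell\log\frac{\sigma-z}{\sigma+z},
\]
which maps $\D$ conformally onto $\Sigma_\sigma:=\{|\Im w|<\pi/(2\ell)\}$. There is a holomorphic
map $P_\sigma:\Sigma_\sigma\to\D$ with $P_\sigma(w+1)=\psi(P_\sigma(w))$ such that
\begin{equation}\label{EQ_isogonal}
P_\sigma(w)\to\sigma\quad\text{and}\quad\Im\big(L(P_\sigma(w))-w\big)\to0
\end{equation}
as $\Re w\to-\infty$, uniformly in closed substrips.
\end{enumerate}
\end{theorem}

Statement (3) is the existence of an isogonal pre-model, written in strip coordinates. We call
$P_\sigma$ the \emph{pre-model} of $\psi$ at $\sigma$.

\subsection{Koenigs functions}
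If $\psi$ is elliptic and $\lambda:=\psi'(\tau)$ satisfies $0<|\lambda|<1$, its Koenigs function
$h:\D\to\C$ solves $h\circ\psi=\lambda h$ and is injective near $\tau$. If $\psi$ is non-elliptic,
its Koenigs function $h:\D\to S$ solves $h\circ\psi=h+1$. Here $S=\bigcup_{n\ge0}(h(\D)-n)$ is a
horizontal strip if $\psi$ is hyperbolic, and it is $\UH$, $-\UH$ or $\C$ if $\psi$ is parabolic.
See \cite{Pom,BP,Cowen81} and \cite[Theorem~4.6.8]{Abate}.

In both cases $h$ is injective on an \emph{absorbing} domain $V$: we have $\psi(V)\subset V$, and
every compact subset of $\D$ is mapped into $V$ by some iterate of $\psi$. The Koenigs function of
$\psi^k$ is $h$ in the elliptic case and $h/k$ otherwise.

\begin{theorem}[{\cite[Theorem~5.1]{CDP}; see also \cite[Section~2]{CDG1}}]\label{TH_V}
Let $\psi$ be parabolic. The set of points $z$ for which the pseudo-hyperbolic distance between
$z$ and $\psi(z)$ is less than $1/3$ is a simply connected domain, and $h$ is univalent on it.
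\end{theorem}

\subsection{Commuting self-maps}
We use Heins' lemma \cite[Lemma~2.1]{Heins}: a self-map commuting with a hyperbolic automorphism
is the identity or a hyperbolic automorphism with the same fixed points. In particular, a
holomorphic self-map of a horizontal strip that commutes with $w\mapsto w+1$ is a real
translation.

Let $f$ be non-constant and commute with $\psi$, where $\psi$ has a Koenigs function $h$. Then
$h\circ f=g_f\circ h$ for a holomorphic map $g_f$. In the elliptic case $g_f(w)=f'(\tau)w$. In the
non-elliptic case
\[
g_f(w):=h\big(f\big((h|_V)^{-1}(w+n)\big)\big)-n,\qquad n\text{ large},
\]
is a self-map of $S$ with $g_f(w+1)=g_f(w)+1$.

\begin{lemma}\label{LM_dichotomy}
Let $\psi$ be non-elliptic. Then either $g_f$ is a real translation, or $\psi$ is parabolic and
$\Im g_f^n$ tends to $+\infty$ or to $-\infty$ locally uniformly in $S$. If $S=\C$, then $g_f$ is
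a translation.
\end{lemma}

\begin{proof}
For a strip this is Heins' lemma, and for $S=\C$ it is \cite[Theorem~4.1]{CDG1}. Let $S=\UH$; the
case $S=-\UH$ is symmetric. Then
\begin{equation}\label{EQ_u}
e^{2\pi i g_f(w)}=u(e^{2\pi iw}),
\end{equation}
where $u$ is a holomorphic self-map of $\D\setminus\{0\}$ that has winding number one about $0$.
Hence $u$ extends to $\D$ with a simple zero at $0$. By the Schwarz lemma, either $u$ is a
rotation or $u^n\to0$.
\end{proof}

For further information on $g_f$ when $S$ is a half-plane, see \cite{CDGc,CDG2}.

\section{Examples. Proof of Theorem~\ref{TH_irregular}\,(B)}\label{S_examples}

All the alternatives in Theorems~\ref{TH_orbits} and~\ref{TH_Ritt} occur. For (i), take two
iterates of one map. For (II) and (III), remove from $\C$ the half-lines $\{x+ip:x\le0\}$, with
$p$ running over the non-positive integers or over all integers, respectively. Then transfer the
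translations by $1$ and by $i$ to the disc, obtaining $\psi$ and $\varphi$; compare
\cite[Example~3.1]{CDG}. The next example realizes (ii) with non-univalent maps.

\begin{example}\label{EX_cover}
Let $t>0$ be irrational, and let
\[
\Omega:=\{|\Im w|<1\}\setminus\{-m-nt:m,n\in\N\cup\{0\}\}.
\]
Let $\pi_\Omega:\D\to\Omega$ be a universal covering, and let $R$ be a holomorphic right inverse
of $\pi_\Omega$ on $\{0<\Im w<1\}$. Lift the self-maps $w+1$ and $w+t$ of $\Omega$ to maps $\psi$
and $\varphi$ with $\psi\circ R=R(\cdot+1)$ and $\varphi\circ R=R(\cdot+t)$.

By the identity principle these maps commute, and they have no common iterate. Their
displacements are bounded below, so both are hyperbolic. By Theorem~\ref{TH_known}\,(2), $\psi$
has a repelling fixed point. A small circle about $0$ lifts to a non-closed path, whereas its
translates by $1$ and by $t$ lift to closed paths. Hence neither map is univalent, and neither
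belongs to a continuous semigroup in~$\D$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{TH_irregular}\,{\rm(B)}]
We use a family of vertical slits that point alternately up and down and overlap more and more.
Put
\[
\Gamma_k:=\{-k+iy:(-1)^ky\ge-k\},\qquad \Omega:=\C\setminus\bigcup_{k\ge1}\Gamma_k,\qquad
a:=2+2i,\quad b:=2-2i .
\]
The domain $\Omega$ is simply connected. Both $\Gamma_k-a$ and $\Gamma_k-b$ are contained in
$\Gamma_{k+2}$, so $\Omega+a\subset\Omega$ and $\Omega+b\subset\Omega$. Let $H:\D\to\Omega$ be a
conformal map with $H(0)=0$, and set
\[
\varphi:=H^{-1}\circ(H+a),\qquad\psi:=H^{-1}\circ(H+b).
\]
Since $\Omega\supset\{\Re w>-1\}$, both maps are parabolic, and $h:=H/b$ is the Koenigs function
of $\psi$. We have $h\circ\varphi=h+i$, so $\varphi$ is not a real fractional iterate of $\psi$.

Let $w_k:=-k-\frac12$. Let $\gamma_k$ be the polygonal path that goes vertically from $w_k$ to
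the height $(-1)^k(k+2)$, then one unit to the left, and then vertically to $w_{k+1}$. It stays at
distance at least $1/2$ from $\partial\Omega$, so its hyperbolic length in $\Omega$ is $O(k)$.

The real interval $C_j:=(-j-1,-j)$ is a crosscut of $\Omega$ that separates
$\Omega\cap\{\Re w>-j\}$ from $\Omega\cap\{\Re w<-j-1\}$. The vertical sides of the rectangle
$C_j\times(-j,j)$ lie in $\partial\Omega$, and the hyperbolic density is at least $1$ in this
rectangle. A curve from $0$ to $\gamma_k$ meets each of $C_1,\dots,C_{k-1}$ and has to leave the
corresponding rectangle through a horizontal side. The rectangles are disjoint, and therefore
\begin{equation}\label{EQ_depth}
\rho(0,z)\ge1+2+\dots+(k-1)=\tfrac12k(k-1)\qquad\text{for } z\in H^{-1}(\gamma_k).
\end{equation}
Thus the Euclidean lengths of the arcs $H^{-1}(\gamma_k)$ are summable, and together these arcs
form a curve $\gamma$ ending at a point $\sigma\in\partial\D$.

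For $k\ge3$ we have $w_k+a=w_{k-2}+2i$ and $w_k+b=w_{k-2}-2i$. These points are at hyperbolic
distance $O(k)$ from $w_k$. By the Schwarz--Pick lemma,
\[
\rho\big(z,\varphi(z)\big)+\rho\big(z,\psi(z)\big)=O(k)\qquad\text{for } z\in H^{-1}(\gamma_k).
\]
Together with \eqref{EQ_depth}, this gives the required estimate along $\gamma$. It also shows
that $\varphi$ and $\psi$ tend to $\sigma$ along $\gamma$. By Lindel\"of's theorem, $\sigma$ is a
boundary fixed point of both maps.

Finally, $C_1$ and $C_3$ have four distinct finite endpoints, so the crosscuts $H^{-1}(C_1)$ and
$H^{-1}(C_3)$ have four distinct endpoints on $\partial\D$. Each of them separates the orbit
$\psi^n(0)=H^{-1}(nb)$ from a tail of $\gamma$. Hence $\sigma\ne\tau$.
\end{proof}

\section{Orbit maps and commutativity. Auxiliary results}\label{S_aux}

In this section $\psi\in\Hol(\D)$ is non-constant and not an elliptic automorphism.

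\begin{definition}
An \emph{orbit map} of $\psi$ is a non-constant holomorphic map $P:S_I\to\D$ such that
$P(w+1)=\psi(P(w))$.
\end{definition}

By the Schwarz--Pick lemma, $(P(w-n))_{n\ge0}$ is a backward orbit with bounded step, and the
backward orbits corresponding to different $w$ stay at bounded distance from one another. By
Theorem~\ref{TH_known}\,(2), there is a boundary regular fixed point $\alpha(P)$ such that
$P(w)\to\alpha(P)$ as $\Re w\to-\infty$, uniformly in closed substrips. By \eqref{EQ_Julia},
\begin{equation}\label{EQ_width}
\log\psi'(\alpha(P))\le\pi/|I| .
\end{equation}
In particular, $\alpha(P)=\tau$ if $S_I$ is a half-plane.

The first lemma is the universal property of the pre-model; compare \cite{PC00,Arosio}.

\begin{lemma}\label{LM_universal}
If $P:S_I\to\D$ is an orbit map with $\alpha(P)=\sigma\in\Fix(\psi)$, then $P=P_\sigma\circ T$ for
a holomorphic map $T:S_I\to\Sigma_\sigma$ with $T(w+1)=T(w)+1$.
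\end{lemma}

\begin{proof}
Let $F:=L\circ P_\sigma$. By \eqref{EQ_isogonal} and the gradient estimate for harmonic functions,
$F'\to1$ as $\Re w\to-\infty$, uniformly in closed substrips. Hence, for each $b<\pi/(2\ell)$, $F$
is injective on some half-strip $Q_b=\{|\Im w|<b,\ \Re w<-R_b\}$. For each $b'<b$, the image
$F(Q_b)$ contains a left half of the strip $\{|\Im w|\le b'\}$.

Let $J$ be an interval compactly contained in $I$. As $\Re w\to-\infty$ in $S_J$, the point $P(w)$
tends to $\sigma$ non-tangentially, that is, $\Re L(P(w))\to-\infty$ with $L(P(w))$ in a closed
substrip. For a suitable $b$, the map $T:=(P_\sigma|_{Q_b})^{-1}\circ P$ is therefore defined on a
left half of $S_J$, and $\Re T(w)\to-\infty$. From
$P_\sigma(T(w)+1)=\psi(P(w))=P_\sigma(T(w+1))$ we get $T(w+1)=T(w)+1$ for $\Re w$ sufficiently
negative. This identity extends $T$ to $S_J$. The maps obtained for different $J$ agree, because
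they agree far to the left.
\end{proof}

Part (A) of the next lemma is due to Bracci~\cite{Bracci}.

\begin{lemma}\label{LM_action}
Let $f\in\Hol(\D)$ be non-constant and commute with $\psi$.
\begin{enumerate}[label={\rm(\Alph*)}]
\item If $P$ is an orbit map of $\psi$, then so is $f\circ P$, and
$f(\alpha(P))=\alpha(f\circ P)$. In particular, for $\sigma\in\Fix(\psi)$ either
$f(\sigma)\in\Fix(\psi)$ and $\psi'(f(\sigma))\le\psi'(\sigma)$, or $f(\sigma)=\tau$ and $\psi$ is
parabolic.
\item If $f(\sigma)=\sigma\in\Fix(\psi)$, then $f\circ P_\sigma=P_\sigma(\cdot+s)$ for some
$s\in\R$, and $\log f'(\sigma)=s\log\psi'(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Along the $P$-image of a horizontal line, which ends at $\alpha(P)$, the map $f$ tends to
$\alpha(f\circ P)$. Lindel\"of's theorem gives the first assertion. For the second, apply
\eqref{EQ_width} and Theorem~\ref{TH_known}\,(2) to $f\circ P_\sigma$.

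(B) By Lemma~\ref{LM_universal}, $f\circ P_\sigma=P_\sigma\circ T$, where $T$ is a self-map of
$\Sigma_\sigma$ commuting with $w\mapsto w+1$. By Heins' lemma, $T(w)=w+s$ with $s\in\R$. With $F$
as in the previous proof, $F(x+s)-F(x)\to s$ as $x\to-\infty$. This means that
$(\sigma-f(z))/(\sigma-z)\to e^{\ell s}$ along the non-tangential curve $z=P_\sigma(x)$. Hence
$f'(\sigma)=e^{\ell s}$.
\end{proof}

By (A), applied to the iterates of $\psi$, the angular limit of $f^n$ at a point of $\Per(\psi)$
is obtained by taking the angular limit of $f$ successively $n$ times. So the boundary orbits in
Theorem~\ref{TH_orbits} are unambiguously defined.

For the rest of the section we assume that $\psi$ has a Koenigs function $h$.

\begin{lemma}\label{LM_lifting}
Let $P$ and $Q$ be orbit maps of $\psi$.
\begin{enumerate}[label={\rm(\Alph*)}]
\item If $h\circ P=h\circ Q$ on a horizontal strip, then $P=Q$ on that strip.
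\item If $h\circ P$ is univalent and its image contains the image of a horizontal line under
$h\circ Q$, then $\alpha(Q)=\alpha(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Let $B$ be a closed disc in the strip. For large $n$, both $P(B+n)=\psi^n(P(B))$ and $Q(B+n)$
lie in the absorbing domain $V$, where $h$ is injective. Thus $P=Q$ on $B+n$, and the identity
principle applies.

(B) The map $T:=(h\circ P)^{-1}\circ h\circ Q$ is defined on a neighbourhood of the line that is
invariant under $w\mapsto w\pm1$, hence on a strip around the line. It satisfies
$T(w+1)=T(w)+1$. By (A), $Q=P\circ T$ on this strip. Therefore
$\alpha(Q)=\lim_n P(T(w)-n)=\alpha(P)$.
\end{proof}

We call an orbit map $P$ \emph{flat} if $h\circ P$ is univalent and has the form $w+c$ in the
non-elliptic case, or $ce^{\kappa w}$ with $e^\kappa=\lambda$ in the elliptic case.

\begin{lemma}\label{LM_flat}
Let $P:S_I\to\D$ be an orbit map of $\psi$. Let $\mathcal F$ be a family of self-maps commuting
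with $\psi$ such that $f\circ P=P(\cdot+s_f)$, with $s_f\in\R$, for each $f\in\mathcal F$.
\begin{enumerate}[label={\rm(\Alph*)}]
\item If $\psi$ is non-elliptic, then $g_f(w)=w+s_f$. If $\psi$ is elliptic, then
$|f'(\tau)|=|\lambda|^{s_f}$. In particular, $s_f$ does not depend on $P$.
\item If the group $G$ generated by $1$ and the numbers $s_f$ is dense in $\R$, then $P$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H:=h\circ P$, so that $H(w+ns_f)=g_f^n(H(w))$.

Suppose that $\psi$ is non-elliptic. Then $H(w)-w$ has period $1$, so it is bounded on horizontal
lines, and $g_f^n(H(w))=ns_f+O(1)$. By Lemma~\ref{LM_dichotomy}, $g_f(w)=w+s_f$. Hence every
element of $G$ is a period of $H(w)-w$. If $G$ is dense, this function is constant.

Suppose that $\psi$ is elliptic. On a horizontal line containing no zero of $H$, the function
$\log|H(w)|-\Re w\,\log|\lambda|$ is bounded, which gives (A). Every element of $G$ is a period of
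the meromorphic function $H'/H$. If $G$ is dense, it follows that $H(w)=ce^{\kappa w}$, with
$e^\kappa=\lambda$.

It remains to prove that this $H$ is injective. Otherwise there is $\omega\ne0$ with
$e^{\kappa\omega}=1$ and $S_I\cap(S_I-\omega)\ne\varnothing$. Since $|\lambda|\neq1$, the number
$\omega$ is not real. By Lemma~\ref{LM_lifting}\,(A), $P(w+\omega)=P(w)$ on
$S_I\cap(S_I-\omega)$. Then $P$ extends to a bounded $\omega$-periodic entire function,
contradicting Liouville's theorem.
\end{proof}

\begin{lemma}\label{LM_two}
Let $\sigma_1,\sigma_2\in\Fix(\psi)$ be distinct, with pre-models $P_1,P_2$. Let $\mathcal F$ be a
family of non-constant self-maps that commute with $\psi$ and fix both points. Suppose that $1$
and the numbers $s_f$ given by Lemma~\ref{LM_action}\,{\rm(B)} generate a dense subgroup $G$ of
$\R$. Then $P_1$ and $P_2$ are flat and have disjoint images. Moreover, every non-constant
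self-map that commutes with $\psi$ and fixes $\sigma_1$ also fixes $\sigma_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LM_flat}, the numbers $s_f$ are the same for both points, and $P_1,P_2$ are flat. In
the elliptic case write $h(P_j(w))=c_je^{\kappa_jw}$. Then $e^{\kappa_1x}=e^{\kappa_2x}$ for all
$x\in G$, so $\kappa_1=\kappa_2=:\kappa$.

The images of $h\circ P_1$ and $h\circ P_2$ are thus unions of orbits of one and the same flow,
namely $\Lambda_x(\zeta):=\zeta+x$ or $\Lambda_x(\zeta):=e^{\kappa x}\zeta$. If these images met,
they would contain a common orbit, and Lemma~\ref{LM_lifting}\,(B) would give $\sigma_1=\sigma_2$.
So $P_1$ and $P_2$ have disjoint images.

Finally, let $f$ commute with $\psi$ and fix $\sigma_1$. Then $f\circ P_1=P_1(\cdot+s)$ for some
$s\in\R$, whence $g_f=\Lambda_s$ and $h\circ f\circ P_2=h\circ P_2(\cdot+s)$. By
Lemma~\ref{LM_lifting}\,(A), $f\circ P_2=P_2(\cdot+s)$. Hence $f(\sigma_2)=\sigma_2$.
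\end{proof}

\section{The periodic case. Proof of Theorem~\ref{TH_Ritt} and Corollary~\ref{CR_centralizer}}
\label{S_Ritt}

Let $\varphi,\psi$ be an admissible pair with $\Per(\psi)\ne\varnothing$. Then $\psi$ is not an
automorphism. We will use the following observation.
\begin{equation}\label{EQ_rational}
\parbox{13.5cm}{If $P$ is an orbit map of $\psi^k$ and $\varphi^q\circ P=P(\cdot+s)$ with $s$
rational, then $\varphi$ and $\psi$ have a common iterate.}
\end{equation}
Indeed, write $s=p/r$ with $r\in\N$. If $p>0$, the identity principle gives
$\varphi^{qr}=\psi^{kp}$. If $p\le0$, it gives $\varphi^{qr}\circ\psi^{k|p|}=\id$. This is
impossible, since $\varphi$ has infinite order and $\psi$ is not an automorphism.

\begin{proposition}\label{PR_key}
The following conditions are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item some point of $\Per(\psi)$ is periodic under $\varphi$;
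\item $\psi$ is elliptic, or $\varphi$ is a real fractional iterate of $\psi$;
\item $\Per(\psi)\subset\Per(\varphi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (c) implies (a). Assume (a), and let $\psi$ be non-elliptic. Applying
Lemmas~\ref{LM_action}\,(B) and~\ref{LM_flat}\,(A) to suitable iterates of the two maps, we see
that an iterate of $g_\varphi$ is a real translation. By Lemma~\ref{LM_dichotomy}, so is
$g_\varphi$. Thus (b) holds.

Now assume (b) and let $\sigma\in\Per(\psi)$. Replacing $\psi$ by an iterate, we may suppose that
$\sigma\in\Fix(\psi)$. Let $P$ be the restriction of $P_\sigma$ to a strictly thinner strip
$\Sigma$ symmetric about $\R$.

\Step{Step 1: an invariant subdomain on which $\psi$ is not parabolic.}
If $\psi$ is elliptic, put $X:=\D$. Otherwise $\Im(h\circ P)$ has period $1$, and so it is bounded
on $\Sigma$. Choose $M$ such that $|\Im h|<M$ on $P(\Sigma)$ and on the segment joining $P(0)$ to
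$\varphi(P(0))$. Let $X$ be the component of $\{|\Im h|<M\}$ that contains $P(\Sigma)$. By the
maximum principle, $X$ is simply connected. By (b), both $\varphi$ and $\psi$ preserve $\Im h$.
Since $X$ contains $P(0)$, $\varphi(P(0))$ and $\psi(P(0))=P(1)$, both maps send $X$ into itself.

Let $\eta:\D\to X$ be a conformal map, and put
\[
\tilde\psi:=\eta^{-1}\circ\psi\circ\eta,\qquad\tilde\varphi:=\eta^{-1}\circ\varphi\circ\eta,
\qquad\tilde P:=\eta^{-1}\circ P .
\]
In the non-elliptic case, $h\circ\eta$ maps $\D$ into a strip of width $2M$ and satisfies
$h\circ\eta\circ\tilde\psi=h\circ\eta+1$. Hence $\rho(z,\tilde\psi(z))\ge\pi/(2M)$ for all $z$,
and $\tilde\psi$ is hyperbolic. In the elliptic case, $\tilde\psi$ is elliptic and not an
automorphism.

\Step{Step 2: a cycle in the subdomain.}
By Theorem~\ref{TH_known}\,(2), $\tilde\sigma:=\alpha(\tilde P)$ belongs to $\Fix(\tilde\psi)$. By
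Lemma~\ref{LM_action}\,(A) and Theorem~\ref{TH_known}\,(1), its orbit under $\tilde\varphi$ is a
finite subset of $\Fix(\tilde\psi)$. So there are $q\in\N$ and a multiple $n$ of $q$ such that
$\sigma_*:=\tilde\varphi^n(\tilde\sigma)$ is fixed by $\tilde\varphi^q$.

Let $\tilde P_*$ be the pre-model of $\tilde\psi$ at $\sigma_*$. Then $P_*:=\eta\circ\tilde P_*$
is an orbit map of $\psi$. By Lemmas~\ref{LM_action}\,(B) and~\ref{LM_universal}, applied to
$\tilde\psi$, there are $s\in\R$ and a holomorphic map $T$ such that
\begin{equation}\label{EQ_star}
\varphi^q\circ P_*=P_*(\cdot+s),\qquad \varphi^n\circ P=P_*\circ T .
\end{equation}

\Step{Step 3: the point $\sigma$ itself is periodic.}
If $s$ is rational, then $\varphi$ and $\psi$ have a common iterate by \eqref{EQ_rational}, and
$\sigma\in\Per(\varphi)$.

Let $s$ be irrational. By Lemma~\ref{LM_flat}\,(B), $h\circ P_*$ is univalent. Denote its image by
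$E$. By (b), $g:=g_\varphi$ is an invertible affine map of $\C$. From \eqref{EQ_star} we get
$g^q(E)=E$ and $g^n\big(h(P(\R))\big)\subset E$. Since $q$ divides $n$, it follows that
\[
h(P(\R))\subset E\qquad\text{and}\qquad h\big(\varphi^q(P(\R))\big)\subset E .
\]
Lemma~\ref{LM_lifting}\,(B), applied to $P$ and to $\varphi^q\circ P$, gives
$\sigma=\alpha(P_*)=\varphi^q(\sigma)$. By Lemma~\ref{LM_action}\,(B), $\sigma$ is a regular fixed
point of $\varphi^q$. As $\sigma\ne\tau$, it is repelling. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_Ritt}]
Apply Proposition~\ref{PR_key} to the given pair, and again with $\varphi$ and $\psi$
interchanged. This gives $\Per(\varphi)=\Per(\psi)$.

Suppose that (i) fails. Any two points of $\Per(\psi)$ are fixed by some $\psi^k$ and some
$\varphi^q$. By \eqref{EQ_rational}, the number $s$ that Lemma~\ref{LM_action}\,(B) associates
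with $\varphi^q$ and $\psi^k$ is irrational. Apply Lemma~\ref{LM_two} to $\psi^k$ and
$\mathcal F=\{\varphi^q\}$. It shows that an iterate of $\varphi$ or of $\psi$ fixing one of the
two points also fixes the other. Hence all points of $\Per(\psi)$ have the same periods, which we
now denote by $k$ and $q$.

Let $P_\sigma$ be the pre-model of $\psi^k$ at $\sigma\in\Per(\psi)$. Then
$\varphi^q\circ P_\sigma=P_\sigma(\cdot+s)$, where $s$ is irrational and, by
Lemma~\ref{LM_flat}\,(A), independent of $\sigma$. Lemma~\ref{LM_action}\,(B) gives the relation
between the multipliers, and in particular $s>0$. By Lemma~\ref{LM_flat}\,(B), $P_\sigma$ is flat,
hence univalent. Put
\[
\Delta_\sigma:=P_\sigma(\Sigma_\sigma),\qquad
\chi^\sigma_t(z):=P_\sigma\big(P_\sigma^{-1}(z)+t\big).
\]
The domains $\Delta_\sigma$ are pairwise disjoint by Lemma~\ref{LM_two}, and the groups
$(\chi^\sigma_t)$ have the required properties.

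Suppose that $\psi$ is non-elliptic, and let $f$ be either $\varphi$ or $\psi$. By
Proposition~\ref{PR_key}, $h\circ f-h$ is a real constant. Since $P_\sigma$ is flat,
$h\circ f\circ P_\sigma=h\circ P_\sigma(\cdot+x)$ for some $x\in\R$. By
Lemma~\ref{LM_lifting}\,(A), $f\circ P_\sigma=P_\sigma(\cdot+x)$, so $f(\sigma)=\sigma$. Thus
$k=q=1$, and (ii) is proved.

Finally, (i) and (ii) exclude each other. Indeed, $s$ is irrational, and $\chi_t^\sigma\ne\id$ for
$t\neq0$ because $\chi_t^\sigma\to\sigma$ as $t\to-\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR_centralizer}]
The hypothesis implies that $\psi$ is not an automorphism. Let $\sigma_1,\sigma_2\in\Fix(\psi^k)$
have different periods under $\psi$. By Theorem~\ref{TH_known}\,(1), for large $A$ the set
$F:=\{\sigma\in\Fix(\psi^k):(\psi^k)'(\sigma)\le A\}$ is finite and contains both points.

Let $f$ be non-constant and commute with $\psi$. By Lemma~\ref{LM_action}\,(A), $f(F)\subset F$.
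We claim that $f$ permutes $F$. This is clear if $f$ is an automorphism. Otherwise the pair
$f,\psi$ is admissible, and condition (b) of Proposition~\ref{PR_key} holds by
Lemma~\ref{LM_dichotomy}. So every point of $F$ is periodic under $f$, and the claim follows.

With $q:=(\#F)!$, the map $f^q$ fixes $\sigma_1$ and $\sigma_2$. Thus
$f^q\circ P_{\sigma_1}=P_{\sigma_1}(\cdot+s(f))$, where $P_{\sigma_1}$ is the pre-model of
$\psi^k$. Here $s(f)\ge0$, because $f^q$ is the identity or has a repelling fixed point at
$\sigma_1$.

If $1$ and the numbers $s(f)$ generated a dense group, Lemma~\ref{LM_two} applied to $\psi^k$
would show that $\sigma_1$ and $\sigma_2$ have the same period under $\psi$. So this group is
$\frac1r\Z$ for some $r\in\N$. Consequently $f^{qr}=\psi^{krs(f)}$, and we can take $N:=qr$.
\end{proof}

\section{Parabolic petals. Proof of Theorem~\ref{TH_orbits}}\label{S_orbits}

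The next lemma provides a parabolic petal for a map that need not be univalent. Its first step is
a rescaling argument of the type used in~\cite{PC03}.

\begin{lemma}\label{LM_petal}
Let $\psi$ be parabolic. Suppose that some iterate $\psi^k$ has a backward orbit with bounded step
converging to $\tau$. Then there are a horizontal half-plane $\Pi$ and an orbit map $R:\Pi\to\D$
of $\psi$ such that $h\circ R=\id_\Pi$ and $\alpha(R)=\tau$.
\end{lemma}

\begin{proof}
\textsc{Step 1: an orbit map of $\psi^k$ on a half-plane.}
Conjugate $\psi^k$ to a self-map $\Psi$ of $\UH$ with Denjoy--Wolff point $\infty$, so that
$\Im\Psi(z)\ge\Im z$. Let $z_n=x_n+iy_n\to\infty$ be the backward orbit. The sequence $(y_n)$ is
non-increasing. The hyperbolic steps are positive, non-decreasing and bounded, so
$|z_{n-1}-z_n|/y_n$ is bounded above and away from zero.

If $\liminf y_{n-1}/y_n>1$, then $y_n$ would decay geometrically and $(z_n)$ would converge in
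$\C$. Therefore, along a subsequence, $y_{n-1}/y_n\to1$ and
$(z_{n-1}-z_n)/y_n\to b\in\R\setminus\{0\}$.

Put $A_n(w):=x_n+y_nw$. The functions $A_n^{-1}\circ\Psi\circ A_n-\id$ have non-negative imaginary
part, and their values at $i$ tend to $b$. Hence they tend to $b$ locally uniformly. The self-maps
$\Psi^n\circ A_n$ of $\UH$ send $i$ to $z_0$, so a further subsequence converges to a self-map $Q$
of $\UH$. Passing to the limit in
\[
(\Psi^n\circ A_n)\circ(A_n^{-1}\circ\Psi\circ A_n)=\Psi\circ(\Psi^n\circ A_n),
\]
we get $Q(w+b)=\Psi(Q(w))$. As $\Psi$ has no fixed point in $\UH$, $Q$ is not constant. Returning
to the disc, $w\mapsto Q(bw)$ gives an orbit map $P$ of $\psi^k$ on $\UH$ or on $-\UH$. By
symmetry we consider only the first case.

\Step{Step 2: univalence.}
Let $W$ be the domain given by Theorem~\ref{TH_V} for $\psi^k$. By the Schwarz--Pick lemma,
$P(w)\in W$ when $\Im w$ is larger than some $M$. The function $H:=(h\circ P)/k$ satisfies
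$H(w+1)=H(w)+1$. On $\{\Im w>M\}$ it takes its values in $h(W)/k$, which is a simply connected
domain different from $\C$. So it omits there a non-degenerate continuum $K$, and hence it omits
$K+\Z$.

It follows that $e^{2\pi iH(w)}=u(e^{2\pi iw})$, where $u$ is holomorphic and zero-free in a
punctured disc about $0$ and omits infinitely many values. By Picard's theorem, $u$ is meromorphic
at $0$. Its winding number is one, so it has a simple zero at $0$. Thus $H$ is univalent on an
upper half-plane, and the image of that half-plane contains an upper half-plane $\Pi/k$.

The map $R(w):=P(H^{-1}(w/k))$, $w\in\Pi$, satisfies $h\circ R=\id_\Pi$ and
$R(w+k)=\psi^k(R(w))$. The maps $w\mapsto R(kw+1)$ and $w\mapsto\psi(R(kw))$ are orbit maps of
$\psi^k$ with the same composition with $h$. By Lemma~\ref{LM_lifting}\,(A) they coincide, so $R$
is an orbit map of $\psi$. Finally, $\alpha(R)=\tau$ by \eqref{EQ_width}.
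\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_orbits}]
The three statements clearly exclude one another. By Proposition~\ref{PR_key} and
Theorem~\ref{TH_Ritt}, (I) holds if and only if $\psi$ is elliptic or $\varphi$ is a real
fractional iterate of $\psi$. By Lemma~\ref{LM_dichotomy}, this includes the hyperbolic case.

Suppose that (I) fails. Then $\psi$ is parabolic, and by Proposition~\ref{PR_key} no point of
$\Per(\psi)$ is periodic under $\varphi$. Put $g:=g_\varphi$. Conjugating both maps by
$z\mapsto\bar z$ if necessary, we may assume by Lemma~\ref{LM_dichotomy} that $\Im g^n\to+\infty$
locally uniformly. In particular, $S$ is $\UH$ or $\C$.

\Step{Case 1: $\psi$ has a backward orbit with bounded step converging to $\tau$.}
Let $R:\Pi\to\D$ be given by Lemma~\ref{LM_petal}. We claim that $\Pi$ is an upper half-plane.
Otherwise $S=\C$, and $g(w)=w+c$ with $\Im c>0$. The maps $R_n(w):=\varphi^n(R(w-nc))$ are then
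orbit maps of $\psi$ on the half-planes $\Pi+nc$, which exhaust $\C$, and $h\circ R_n=\id$. By
Lemma~\ref{LM_lifting}\,(A) they are restrictions of one non-constant bounded entire function,
which is absurd.

Let $\sigma\in\Fix(\psi^k)$, and let $P_\sigma$ be the pre-model of $\psi^k$ at $\sigma$. The set
$h(P_\sigma(\R))$ is the union of the translates of a compact subset of $S$ by $k\Z$. Since $g$
commutes with these translations,
\[
h\big(\varphi^n(P_\sigma(\R))\big)=g^n\big(h(P_\sigma(\R))\big)\subset\Pi
\qquad\text{for large } n .
\]
Apply Lemma~\ref{LM_lifting}\,(B) to the orbit maps $w\mapsto R(kw)$ and
$\varphi^n\circ P_\sigma$ of $\psi^k$. We get $\varphi^n(\sigma)=\tau$, so (II) holds.

\Step{Case 2: $\psi$ has no such backward orbit.}
By Lemma~\ref{LM_petal}, no iterate of $\psi$ has one either. Let $\sigma\in\Fix(\psi^k)$. Then
$\varphi^n(\sigma)=\alpha(\varphi^n\circ P_\sigma)$ is never equal to $\tau$. By
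Lemma~\ref{LM_action}\,(A), the points $\varphi^n(\sigma)$ lie in $\Fix(\psi^k)$ and have bounded
multipliers. They are pairwise distinct, because none of them is periodic under $\varphi$. By
Theorem~\ref{TH_known}\,(1) they converge to $\tau$, so (III) holds.
\end{proof}

\section{Proof of Theorem~\ref{TH_irregular}\,(A)}\label{S_irregular}

By Lemma~\ref{LM_dichotomy}, $\psi$ is parabolic, and by Behan's theorem $\tau$ is also the
Denjoy--Wolff point of $\varphi$.

\Step{Step 1: simultaneous linearization.}
There are a univalent function $h_0$ and a number $c\in\C\setminus\R$ such that
\begin{equation}\label{EQ_SL}
h_0\circ\psi=h_0+1,\qquad h_0\circ\varphi=h_0+c .
\end{equation}
This is known from~\cite{CDGc}, and we recall the argument. Since $\psi$ is univalent and $h$ is
injective on an absorbing domain, $h$ is univalent. If $S=\C$, take $h_0:=h$.

Otherwise we may assume that $S=\UH$. Since $\varphi$ is univalent, so are $g_\varphi$ and the map
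$u$ defined by \eqref{EQ_u} with $f=\varphi$. Moreover, $0<|u'(0)|<1$. Let $v$ be the Koenigs
function of $u$, which is univalent, and define $\beta$ on $\UH$ by
$e^{2\pi i\beta(w)}=v(e^{2\pi iw})$. Then $\beta(w+1)=\beta(w)+1$, $\beta$ is univalent, and
$\beta\circ g_\varphi=\beta+c$ with $e^{2\pi ic}=u'(0)$. Take $h_0:=\beta\circ h$.

\Step{Step 2: a barrier.}
We may assume that $U$ is open. The univalent function $h_0$ has finite angular limits almost
everywhere. Choose two points where it has such limits, one on each side of $\tau$, and let
$\Gamma$ be the hyperbolic geodesic joining them. Let $D_1$ be the component of
$\D\setminus\Gamma$ adjacent to $\tau$. Taking the two points close to $\tau$, we have
$\overline{D_1}\subset U$.

The closed hyperbolic $1$-neighbourhood of $\Gamma$ lies in the union of two Stolz angles and a
compact set. So $|h_0|\le M$ on it for some $M$. Fix a point $z_0$ in a horodisc at $\tau$
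contained in $D_1$. By Wolff's lemma, $\psi^m(\varphi^n(z_0))\in D_1$ for all $m,n\ge0$.

\Step{Step 3: counting.}
Let $z\in\D\setminus U$, and put
\[
A:=\rho(z,\psi(z)),\qquad B:=\rho(z,\varphi(z)),\qquad d:=\rho(z_0,z),\qquad
\delta:=\rho(z,\Gamma).
\]
The Euclidean distance from $z$ to $\Gamma$ is bounded below. Hence $\delta\ge\rho(0,z)-C$, with
$C$ independent of $z$.

Consider the pairs of integers $m,n\ge0$ with $mA+nB<\delta$. Their number is at least
$\delta^2/(2AB)$, which is the area of the corresponding triangle. For such a pair, the map
$f:=\psi^m\circ\varphi^n$ satisfies $\rho(z,f(z))\le mA+nB<\delta$. Thus $f(z)\notin D_1$, while
$f(z_0)\in D_1$. So there is a point $\zeta_{m,n}$ on the geodesic segment $[z_0,z]$ with
$f(\zeta_{m,n})\in\Gamma$. By \eqref{EQ_SL} and the Schwarz--Pick lemma,
\begin{equation}\label{EQ_cell}
|h_0(\zeta)+m+nc|=|h_0(f(\zeta))|\le M\qquad\text{whenever }\rho(\zeta,\zeta_{m,n})\le1 .
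\end{equation}

Divide $[z_0,z]$ into at most $d+1$ arcs of hyperbolic length at most $1$. By \eqref{EQ_cell}, for
all the pairs $(m,n)$ with $\zeta_{m,n}$ on a given arc, the numbers $m+nc$ lie in one closed disc
of radius $M$. Since $c\notin\R$, there are at most $N$ such pairs, where $N$ depends only on $M$
and $c$. Therefore
\[
\frac{\delta^2}{2AB}\le N(d+1).
\]
This proves the required inequality when $\rho(0,z)$ is large. The remaining points $z$ form a
relatively compact subset of $\D$, on which $A$ and $B$ are bounded below because the maps have no
fixed point in $\D$. \qed

\end{document}
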